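\documentclass[a4paper,reqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\def\R{\mathbb R}
\def\Sp{\mathbb S^{n-1}}
\def\H{\mathcal H}
\def\dH{\dot{\mathcal H}}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\T{\mathcal T}
\def\RR{\mathcal R}
\def\E{\mathsf E}
\def\<{\langle}
\def\>{\rangle}
\def\ep{\varepsilon}
\def\supp{\operatorname{supp}}

\title{Endpoint Strichartz estimates for Schr\"odinger operators of general order with critical Hardy potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global-in-time Strichartz estimates for $H=(-\Delta)^\sigma+a(x/|x|)|x|^{-2\sigma}$ on $\R^n$, $n\ge2$, in the whole range $0<\sigma<n/2$. The only spectral hypothesis is $H\ge0$, so the critical coupling is allowed. The profile $a$ is bounded, and smooth if $\sigma\le1/2$. We show that (i) all non-endpoint estimates hold, and the endpoint estimate holds in weak type; (ii) the strong homogeneous and inhomogeneous endpoint estimates hold on a closed invariant subspace, which is all of $L^2$ exactly in the subcritical case; (iii) for each datum outside this subspace, the weak-type estimate cannot be improved. For $\sigma<1/2$ we also give a H\"older continuous profile for which the estimates fail.
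\end{abstract}

\section{Introduction}

We study the long-time dispersion of $e^{-itH}$ for the scale-invariant operator
$$
H=H_0+V,\qquad H_0=(-\Delta)^\sigma=|D|^{2\sigma},\qquad V(x)=a(x/|x|)|x|^{-2\sigma},
$$
where $n\ge2$ and $0<\sigma<n/2$. For constant $a$, the condition $H\ge0$ means $a\ge-C_{\sigma,n}$. Here $C_{\sigma,n}=4^\sigma\Gamma(\frac{n+2\sigma}4)^2/\Gamma(\frac{n-2\sigma}4)^2$ is the sharp constant in the Hardy inequality $C_{\sigma,n}|x|^{-2\sigma}\le H_0$ (see \cite{Her,Yaf}).

We start from the free equation. Put $d=n$ if $\sigma\ne1/2$ and $d=n-1$ if $\sigma=1/2$. We call $(p,q)$ \emph{admissible} if
\begin{equation}\label{adm}
2\le p<\infty,\qquad 2<q<\infty,\qquad \frac2p\le d\Big(\frac12-\frac1q\Big),
\end{equation}
and \emph{sharp} if equality holds in the last condition. For such pairs one has
$$
\||D|^{\nu(p,q)}e^{-itH_0}\psi\|_{L^p(\R;L^q(\R^n))}\le C\|\psi\|_{L^2},\qquad \nu(p,q):=\frac{2\sigma}p-n\Big(\frac12-\frac1q\Big),
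$$
and the last condition in \eqref{adm} is necessary (see \cite{KT,GLNY}). The \emph{endpoint} case $p=2$ occurs when $d\ge3$ and $q\ge q_*:=2d/(d-2)$.

For $\sigma=1$ and subcritical potentials, the same estimates are due to Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST1,BPST2}. See \cite{BM} for the double endpoint and \cite{JZ} for magnetic potentials. At the critical constant $a=-(n-2)^2/4$, Suzuki \cite{Suz} obtained the non-endpoint estimates (see also \cite{Suz2} for more general critical inverse-square potentials). Mizutani \cite{Miz} then proved the endpoint estimate in $L^2_tL^{2n/(n-2),\infty}_x$, proved the strong estimates for data orthogonal to radial functions, and showed that the weak type is optimal. His argument identifies the radial part of $H$ with the radial Laplacian on $\R^2$ and applies Tao's estimate \cite{Tao}. This reduction is special to the second order.

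For $\sigma\neq1$, Mizutani and Yao \cite{MY} proved Strichartz estimates when $\sigma>1/2$ and $\inf a>-C_{\sigma,n}$. For $\sigma<1$ their endpoint estimates require radial symmetry. At $a=-C_{\sigma,n}$ they treated functions orthogonal to radial ones. They asked whether the result of \cite{Miz} has fractional and higher-order analogues, and whether Strichartz estimates hold for $\sigma\le1/2$. In the latter range $V$ is of long range, and the ordinary wave operators do not exist for constant $a\neq0$ \cite{IM}. Xiong, Yao and Zhang \cite{XYZ} recently settled the case $n=3$, $\sigma=1/2$ with constant $a>-2/\pi$ by constructing an intertwining operator. They leave open both $\sigma<1/2$ and the critical coupling.

The aim of this paper is to answer these two questions, for all orders $0<\sigma<n/2$ and without radial symmetry of the potential. We prove that
\begin{itemize}
\item $H\ge0$ implies the weak-type endpoint estimate and all non-endpoint estimates;
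\item the only obstruction to the strong endpoint estimate is a singularity of the solution at $x=0$, with a profile in a finite-dimensional space. The strong estimate holds precisely for the data that never produce this singularity.
\end{itemize}

\section{Main results}

For $|\kappa|<n/2$, let $J_\kappa(\tau)$ be the operator on $L^2(\Sp)$ that multiplies spherical harmonics of degree $\ell$ by
$$
J_{\kappa,\ell}(\tau)=4^\kappa\prod_\pm\frac{\Gamma\big((\ell+n/2+\kappa\pm i\tau)/2\big)}{\Gamma\big((\ell+n/2-\kappa\pm i\tau)/2\big)} .
$$
Put $M(\tau)=J_\sigma(\tau)+a$, with domain the Sobolev space $\H^{2\sigma}(\Sp)$.

\begin{assumption}\label{ass}
The function $a\in L^\infty(\Sp)$ is real-valued, and $a\in C^\infty(\Sp)$ if $\sigma\le1/2$. Moreover $\<(H_0+V)u,u\>\ge0$ for $u\in C_0^\infty(\R^n\setminus\{0\})$.
\end{assumption}

We assume this throughout. We write $L=H_0+V$ for the operator acting on distributions, and $H$ for its Friedrichs extension from $C_0^\infty(\R^n\setminus\{0\})$. By Hardy's inequality and density, $\H^\sigma(\R^n)\subset D(H^{1/2})$. Set
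$$
\N=\ker M(0),\qquad \Omega\phi(x)=|x|^{\sigma-n/2}\phi(x/|x|).
$$
The space $\N$ is finite-dimensional, and the functions $\Omega\phi$, $\phi\in\N$, are the zero-energy states of this homogeneity. We call $H$ \emph{critical} if $\N\ne\{0\}$ and \emph{subcritical} otherwise.

In Section \ref{ss_hom} we construct a bounded map $\T:L^2(\R^n)\to L^2(\R;\N)$ such that $\Omega\T\psi(t)$ is the singular part of $e^{-itH}\psi$ at the origin. Let $P^\perp$ be the orthogonal projection onto $\ker\T$ and let $P=1-P^\perp$. These projections commute with $H$ and with dilations.

\begin{theorem}\label{thm1}
Let $d\ge3$, $q_*\le q<\infty$ and $\nu=\nu(2,q)$. Then
\begin{align}
\||D|^\nu e^{-itH}\psi\|_{L^2(\R;L^{q,\infty})}&\le C\|\psi\|_{L^2},\label{weak}\\
\||D|^\nu e^{-itH}P^\perp\psi\|_{L^2(\R;L^{q,2})}&\le C\|\psi\|_{L^2},\label{strong}\\
\Big\||D|^\nu\int_0^te^{-i(t-t')H}F(t')dt'\Big\|_{L^2(\R;L^{q,2})}&\le C\||D|^{-\nu}F\|_{L^2(\R;L^{q',2})}\label{double}
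\end{align}
for all $\psi\in L^2$ and all $F\in L^1_{\rm loc}(\R;L^2)$ with $F=P^\perp F$. One has $P=0$ if and only if $H$ is subcritical. If $a=-C_{\sigma,n}$, then $P$ is the projection onto radial functions.
\end{theorem}

For $n\ge3$, the estimate \eqref{weak} contains
\begin{align*}
\||D|^{\sigma-1}e^{-itH}\psi\|_{L^2_tL^{2n/(n-2),\infty}_x}&\le C\|\psi\|_{L^2}\qquad(\sigma\ne1/2),\\
\|e^{-itH}\psi\|_{L^2_tL^{2n/(n-2\sigma),\infty}_x}&\le C\|\psi\|_{L^2}\qquad(\sigma\ge1).
\end{align*}
The main theorem of \cite{Miz} is the case $\sigma=1$, $a=-C_{1,n}$, $q=q_*$. For $\sigma<1$, the estimates \eqref{strong} and \eqref{double} appear to be new even for subcritical Hardy potentials.

\begin{remark}
The proof has three parts.

Near the origin, we shift a Mellin contour, as in Kondrat'ev's theory of conical points \cite{Kon}. This isolates the singular part of elements of $D(H)$. The singular parts at different energies are then summed by a maximal function in time, in the spirit of \cite{Tao}.

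Local smoothing comes from Mourre theory with the generator of dilations, as in \cite{MY}. We avoid the comparison $H\sim H_0$, which is false in the critical case.

Away from the origin, we follow the principle of \cite{RoSc,BPST1} that smoothing implies Strichartz estimates, but we use a space variable as the evolution parameter. This device is familiar from long-range scattering \cite[Chapter XXX]{Hor}; see also \cite{IK} for free endpoint estimates with smoothing norms. The phase function is of Isozaki--Kitada type \cite{IsKi}, and is built by finite iteration as in \cite{Yaf2}.
\end{remark}

Away from the endpoint no weak-type space is needed, and low dimensions are included.

\begin{corollary}\label{cor}
Let $(p,q)$ be admissible with $p>2$, and let $0\le\kappa<\sigma(1-2/p)$. Then
\begin{equation}\label{nonend}
\||D|^{\nu(p,q)+\kappa}e^{-itH}\psi\|_{L^p_tL^{q,2}_x}\le C\||D|^\kappa\psi\|_{L^2}.
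\end{equation}
If $(\tilde p,\tilde q)$ is also admissible with $\tilde p>2$, then
$$
\Big\||D|^{\nu(p,q)}\int_0^te^{-i(t-t')H}F(t')dt'\Big\|_{L^p_tL^{q,2}_x}\le C\||D|^{-\nu(\tilde p,\tilde q)}F\|_{L^{\tilde p'}_tL^{\tilde q',2}_x}.
$$
The last estimate also holds for $p=2$, with $L^{q,\infty}$ on the left.
\end{corollary}

If $\nu(p,q)\le0$ and $q<2n/(n-2\sigma)$, one may take $\kappa=-\nu(p,q)$. For $n=3$ and $\sigma=1/2$, this gives the estimate of \cite{XYZ} at the critical coupling $a=-2/\pi$ for $q<3$, which is the limit of their range. We do not recover their larger range of $q$ for subcritical couplings.

Our last result concerns optimality.

\begin{theorem}\label{thm2}
{\rm(1)} In the setting of Theorem \ref{thm1}, let $P\psi\ne0$. Then, for almost every $t$, the function $|D|^\nu e^{-itH}\psi$ belongs to no $L^{q,r}$ with $r<\infty$.

{\rm(2)} Let $\sigma<1/2$, $0<\alpha<2-4\sigma$, and take the non-smooth profile $a(\theta)=(1-\theta_1^2)^{\alpha/2}\ge0$. Then $|D|^{\nu(p,q)}e^{-itH}$ is unbounded from $L^2$ to $L^p_tL^{q,\infty}_x$ for every sharp admissible pair.
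\end{theorem}

Thus Assumption \ref{ass} must contain some regularity when $\sigma<1/2$. We do not determine the least possible regularity, nor whether any is needed when $\sigma=1/2$.

\medskip\noindent{\it Notation.}
$\|\cdot\|$ is the $L^2$ norm or the corresponding operator norm, $\H^\kappa$ and $\dH^\kappa$ are the $L^2$-Sobolev spaces, and $L^pX=L^p(\R_t;X)$. We put $\E=i\partial_t$. The \emph{time spectrum} of $u(t)=\int e^{-itE}\hat u(E)dE$ is $\supp\hat u$.

Fix an even $\Phi\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $\varphi(E)=1_{E>0}(\Phi(E)-\Phi(2E))$. Put $\Delta_k=\varphi(2^{-k}H_0)$ and $\lambda_k=2^{k/(2\sigma)}$. Let $I=[1/4,4]$, $B=\beta(H_0)$ and $\tilde B=\tilde\beta(H_0)$. Here $\beta,\tilde\beta\in C_0^\infty(0,\infty)$ are real, $\beta=1$ on $[1/8,8]$, and $\tilde\beta=1$ near $\supp\beta$.

We use Bernstein's inequality in $x$ and in $t$. For $2<q<\infty$ we also use
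\begin{equation}\label{LP}
\||D|^{\nu(2,q)}f\|_{L^{q,2}}\lesssim\|f\|_{\dH^\sigma},\qquad \Big\|\sum_jf_j\Big\|_{L^{q,2}}^2\lesssim\sum_j\|f_j\|_{L^{q,2}}^2,
\end{equation}
where $\hat f_j$ is supported in $\{|\xi|\sim\lambda_j\}$, together with the dual inequalities. These follow from their Lebesgue versions by real interpolation.

Finally, let $s=\min(\sigma,3/4)$ if $\sigma>1/2$, and $s=(1+\sigma)/2$ otherwise, so that $1/2<s\le3/4$. Let $m>0$ be a smooth radial function equal to $1$ near $0$ and to $|x|^{-s}$ for large $|x|$.

\medskip
Section \ref{s3} contains the proofs of Theorem \ref{thm1} and Corollary \ref{cor}, and Section \ref{s4} that of Theorem \ref{thm2}. The estimate away from the origin is proved in Appendix \ref{app}.

\section{Proof of Theorem \ref{thm1}}\label{s3}

\subsection{The domain of $H$}

Define the Mellin transforms
$$
\M_\kappa u(\tau,\theta)=(2\pi)^{-1/2}\int_0^\infty r^{n/2-\kappa-i\tau}u(r\theta)\frac{dr}r .
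$$
The formula for the Fourier transform of homogeneous functions gives the standard identities (see \cite{Her,Yaf})
\begin{gather*}
\|u\|_{\dH^\kappa}^2=\int_\R\<J_\kappa(\tau)\M_\kappa u(\tau),\M_\kappa u(\tau)\>d\tau,\qquad |\kappa|<n/2,\\
\M_{-\sigma+\delta}Lu(\tau)=M(\tau-i\delta)\M_{\sigma+\delta}u(\tau),\qquad|\delta|<\delta_0:=\min(1,\sigma,n/2-\sigma).
\end{gather*}
Let $\Lambda=1+\ell+|\tau|$, viewed as an operator on the sphere. By Stirling's formula, $J_\kappa(\tau)\sim\Lambda^{2\kappa}$ for real $\tau$, and $|J_\sigma(\tau)|\sim\Lambda^{2\sigma}$ for $|\Im\tau|\le\delta_0/2$. Hence $\Lambda^\kappa\M_\kappa$ is an isomorphism of $\dH^\kappa$ onto $L^2(\R\times\Sp)$, and $L:\dH^{\sigma+\delta}\to\dH^{-\sigma+\delta}$ is bounded. Also
\begin{equation}\label{form}
\<Lu,u\>=\int_\R\<M(\tau)\M_\sigma u(\tau),\M_\sigma u(\tau)\>d\tau .
\end{equation}
Concentrating $\M_\sigma u$ near $\tau=0$ shows that $M(0)\ge0$. Let $Zu(x)=2^{n/2-\sigma}u(2x)$.

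\begin{lemma}\label{mellin}
There is $0<\ep<\delta_0/3$ with the following properties.

{\rm(1)} $\|u-Zu\|_{\dH^\sigma}\lesssim\|H^{1/2}u\|$ for $u\in D(H^{1/2})$, and $D(H^{1/2})\subset\H^{\sigma-\ep}$.

{\rm(2)} The maps $L:\dH^{\sigma\pm\ep}\to\dH^{-\sigma\pm\ep}$ are isomorphisms.

{\rm(3)} If $v\in\H^{\sigma-\ep}$ and $Lv\in\H^{-\sigma+\ep}$, then $v=\Omega\phi_0+\log|x|\,\Omega\phi_1+w$ with $\phi_0,\phi_1\in\N$ and
$$
\|v\|_{\H^{\sigma-\ep}}+\|\phi_0\|+\|w\|_{\dH^{\sigma+\ep}}\lesssim\|Lv\|_{\H^{-\sigma+\ep}}+\|v\|_{\H^{\sigma-2\ep}}.
$$
\end{lemma}

\begin{proof}
In the strip $|\Im\tau|<\delta_0/2$, the maps $M(\tau):\H^{2\sigma}(\Sp)\to L^2(\Sp)$ form an even holomorphic family of Fredholm operators of index zero. For large $|\Re\tau|$, a Neumann series gives $\|\Lambda^{2\sigma}M(\tau)^{-1}\|\lesssim1$. The product formula for $\Gamma$ gives
$$
\frac{J_{\sigma,\ell}(\tau)}{J_{\sigma,\ell}(0)}=\prod_{k\ge0}\frac{1+\tau^2(\ell+n/2-\sigma+2k)^{-2}}{1+\tau^2(\ell+n/2+\sigma+2k)^{-2}} .
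$$
Thus $M(\tau)$ is positive and injective, hence invertible, for real $\tau\ne0$. Moreover $M(\tau)=M(0)+\tau^2M_2+O(\tau^4)$ with $M_2$ positive and injective.

Let $\Pi$ be the projection onto $\N$. With respect to $\N\oplus\N^\perp$, the off-diagonal blocks of $M(\tau)$ are $O(\tau^2)$, and the Schur complement on $\N$ is $\tau^2\Pi M_2\Pi+O(\tau^4)$. Therefore, near $\tau=0$,
\begin{equation}\label{pole}
M(\tau)^{-1}=\tau^{-2}\Pi(\Pi M_2\Pi)^{-1}\Pi+\text{a holomorphic term}.
\end{equation}
By the analytic Fredholm theorem, we can choose $\ep$ so that there is no other pole in $|\Im\tau|\le\ep$. In this strip $\|\Lambda^{2\sigma}M(\tau)^{-1}\|\lesssim1+|\tau|^{-2}$. Taking adjoints and interpolating, we get
\begin{equation}\label{Minv}
\|\Lambda^{\sigma+\delta}M(\tau)^{-1}\Lambda^{\sigma-\delta}\|\lesssim1+|\tau|^{-2},\qquad|\delta|\le\ep .
\end{equation}
On the lines $\Im\tau=\mp\ep$ this proves (2).

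On the real line, \eqref{Minv} gives $M(\tau)\gtrsim\min(1,\tau^2)\Lambda^{2\sigma}$. Since $\M_\sigma Zu=2^{i\tau}\M_\sigma u$, the inequality in (1) follows from \eqref{form} and passage to the closure. The norm of $Z$ on $\dH^\kappa$ is $2^{\kappa-\sigma}$. Hence $u=\sum_{k\ge0}Z^k(u-Zu)$ converges in $\H^{\sigma-\ep}$, which completes (1).

For (3), let $R_\pm$ be the inverses in (2). For $f\in C_0^\infty(\R^n\setminus\{0\})$,
$$
R_\pm f(r\theta)=(2\pi)^{-1/2}\int_{\Im\tau=\mp\ep}r^{\sigma-n/2+i\tau}M(\tau)^{-1}\M_{-\sigma}f(\tau)\,d\tau .
$$
By \eqref{pole} and the residue theorem, $R_-f-R_+f$ lies in the finite-dimensional space $\Omega\N+\log|x|\,\Omega\N$. By density this remains true for $f\in\dH^{-\sigma-\ep}\cap\dH^{-\sigma+\ep}$, and the coefficients depend continuously on $f$. Take $f=Lv$, so that $v=R_-f$, and put $w=R_+f$. The two norms of $f$ are bounded by $\|f\|_{\H^{-\sigma+\ep}}+\|f\|_{\dH^{-\sigma-2\ep}}$, and the last term is $O(\|v\|_{\H^{\sigma-2\ep}})$.
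\end{proof}

For $\phi\in\N$, cut $\Omega\phi$ smoothly near $|x|=1$ and apply the Mellin transform. This shows that $\Omega\phi\in\dH^{\sigma-\ep}+\dH^{\sigma+\ep}$. Hence $\Delta_0\Omega\phi\in L^2\cap L^\infty$, and by scaling $\|\Delta_k\Omega\phi\|\lesssim\lambda_k^{-\sigma}\|\phi\|$. We put
$$
S_j\phi=\sum_{k\ge j}\Delta_k\Omega\phi,\qquad S=S_0 .
$$

Let $\chi\in C_0^\infty(\R^n)$ be equal to $1$ near $0$. For every real $\kappa$,
\begin{equation}\label{comm}
\|[H_0,m]u\|_{\H^\kappa}+\|m^{-1}[H_0,\chi]u\|_{\H^\kappa}\lesssim\|mu\|_{\H^{\kappa+2\sigma-1}}.
\end{equation}
Indeed, for $(1-\Phi(H_0))H_0$ this is the usual pseudodifferential calculus. The remaining part $\Phi(H_0)H_0$ has kernel $O(\<x-y\>^{-n-2\sigma})$, so it is dominated by the Hardy--Littlewood maximal operator. Since $m^{\pm2}$ are $A_2$ weights, the operators $m^{\pm1}\Phi(H_0)H_0m^{\mp1}$ are bounded on $L^2$. By frequency localization they are bounded between any two Sobolev spaces $\H^\kappa$. This gives \eqref{comm}.

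\begin{lemma}\label{trace}
For $u\in D(H)$ there is a unique $\gamma u\in\N$ such that $|x|^{-\sigma}(u-\Omega\gamma u)\in L^2_{\rm loc}$. One has
\begin{align}
\|u\|_{\H^{\sigma-\ep}}+\|u-\Omega\gamma u\|_{\dH^{\sigma+\ep}}&\lesssim\|u\|+\|Hu\|,\label{tr1}\\
\|mu\|_{\H^{\sigma-\ep}}+\|\gamma u\|+\|\chi u-S\gamma u\|_{\H^\sigma}&\lesssim\|mu\|+\|mHu\|.\label{tr2}
\end{align}
Moreover $\ker H=\{0\}$, and $S\gamma u\in D(H^{1/2})$ with $\|H^{1/2}S\gamma u\|\lesssim\|\gamma u\|$.
\end{lemma}

\begin{proof}
The distributions $Lu$ and $Hu$ agree away from $0$. Both lie in $\H^{-\sigma-\ep}$ and $\sigma+\ep<n/2$, so $Lu=Hu$. Lemma \ref{mellin}(2) now gives $\ker H=\{0\}$.

Apply Lemma \ref{mellin}(3) to $v=\rho u$, where $\rho\in\{1,m,\chi\}$. Near $0$ we have
$$
u-Zu=-(\log2)\Omega\phi_1+w-Zw .
$$
By Hardy's inequality and Lemma \ref{mellin}(1), both $|x|^{-\sigma}(u-Zu)$ and $|x|^{-\sigma}w$ are locally square integrable. But $|x|^{-\sigma}\Omega\phi\notin L^2_{\rm loc}$ if $\phi\ne0$. Hence $\phi_1=0$, and $\gamma u:=\phi_0$ is characterized as stated. In particular it does not depend on $\rho$.

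For $\rho=1$ we obtain \eqref{tr1}, after absorbing the $\H^{\sigma-2\ep}$ norm by interpolation. For $\rho=m$ or $\chi$, \eqref{comm} and $3\ep<1$ give
$$
\|L(\rho u)\|_{\H^{-\sigma+\ep}}\lesssim\|mHu\|+\|mu\|_{\H^{\sigma-2\ep}} .
$$
Taking $\rho=m$ and absorbing again, we bound the first two terms of \eqref{tr2}. Taking $\rho=\chi$ bounds the third, because $v-S\gamma u=\Phi(2H_0)v+(1-\Phi(2H_0))w$.

The same identity with $\rho=1$ shows that $u-S\gamma u\in\H^\sigma$. So $S$ maps the finite-dimensional space $\operatorname{Ran}\gamma$ into $D(H^{1/2})$, which gives the last claim.
\end{proof}

\subsection{Estimates at unit energy}

\begin{lemma}\label{smooth}
For every compact interval $I'\subset(0,\infty)$,
$$
\sup_{\Re z\in I',\ \Im z\ne0}\|m(H-z)^{-1}m\|<\infty .
$$
\end{lemma}

\begin{proof}
Let $A$ be the generator of dilations. Since $H$ is homogeneous, $H\in C^\infty(A)$ and $[H,iA]=2\sigma H$. We use Mourre's theorem in the form of \cite{Ger}: if $H\in C^2(A)$ and a strict Mourre estimate holds near $I'$, then $\<A\>^{-s}(H-z)^{-1}\<A\>^{-s}$ is uniformly bounded for $\Re z\in I'$, $\Im z\neq0$ and $s>1/2$. It therefore suffices to show that $mf(H)\<A\>^s$ is bounded for $f\in C_0^\infty(0,\infty)$.

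For $\lambda>1$, the operator $\Phi(H_0/\lambda)m^{1/s}A$ is bounded. By complex interpolation, so is $\Phi(H_0/\lambda)m\<A\>^s$. By \eqref{tr2},
$$
\|(1-\Phi(H_0/\lambda))mu\|\le o(1)(\|mu\|+\|mHu\|)\qquad(\lambda\to\infty).
$$
Thus, for every $\delta>0$,
$$
\|mu\|\le\delta\|mHu\|+C_\delta\|\<A\>^{-s}u\|,\qquad u\in D(H).
$$
The identity $[g(H),iA]=2\sigma Hg'(H)$ and interpolation give $\|\<A\>^{-s}H^kf(H)\<A\>^s\|\le C^{k+1}$, with $C$ depending only on $f$. Iterating the preceding inequality with small $\delta$, we find
$$
\|mf(H)\<A\>^s\psi\|\le C_\delta\sum_{k\ge0}\delta^kC^{k+1}\|\psi\|\lesssim\|\psi\| .\qedhere
$$
\end{proof}

Let $\RR F(t)=-i\int_{-\infty}^te^{-i(t-t')H}F(t')dt'$. Both $\RR F$ and $\RR^*F$ solve $(\E-H)u=F$. If $F\in L^1L^2$ has compact time spectrum, both belong to $L^\infty D(H)$, since $\partial_tF\in L^1L^2$. We shall use two families of solutions:
\begin{equation}\label{two}
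v=e^{-itH}1_I(H)\psi,\ \ K_v:=\|\psi\|;\qquad\quad v=\RR^*mG,\ \ K_v:=\|G\|_{L^2L^2}.
\end{equation}
Here $G\in L^1L^2$ has time spectrum in $I$. In both cases
\begin{equation}\label{kato}
\|v\|_{L^\infty L^2}+\|mv\|_{L^2L^2}+\|mHv\|_{L^2L^2}\lesssim K_v .
\end{equation}
Indeed, the bound for $mv$ follows from Lemma \ref{smooth}. In the first case this is Kato's theorem on local smoothness \cite[Theorem XIII.30]{RS}. In the second case one inserts a factor $e^{-\delta|t-t'|}$, applies Plancherel's theorem, and lets $\delta\to0$. The energy identity then bounds $\|v\|_{L^\infty L^2}$. The equation and Bernstein's inequality in time bound $mHv$.

The next proposition is proved in Appendix \ref{app}.

\begin{proposition}\label{ext}
There is $\chi\in C_0^\infty(\R^n)$, equal to $1$ near $0$, with the following property. Let $(\E-L)u=F_1+F_2$, where $u,F_1,F_2$ have time spectrum in $I$. Assume either that $F_2=0$, or that $d\ge3$ and $\tilde Bu\in L^2L^{q_*,2}$. Suppose that
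\begin{multline*}
N:=\|u\|_{L^\infty L^2}+\|mu\|_{L^2\H^{\sigma-\ep}}+\|m^{-1}F_1\|_{L^2L^2}\\
+\|F_2\|_{L^2\H^{-\sigma}}+\|\tilde BF_2\|_{L^2L^{q_*',2}}<\infty .
\end{multline*}
Then, for every admissible $(p,q)$,
$$
\|Bu\|_{L^pL^{q,2}}+\|(1-B)u-\chi u\|_{L^2\H^\sigma}\lesssim N .
$$
\end{proposition}

Combining \eqref{kato}, \eqref{tr2} and Proposition \ref{ext} with $F_2=0$, we obtain for both families in \eqref{two}
\begin{equation}\label{unit}
\|\gamma v\|_{L^2_t}+\|Bv\|_{L^pL^{q,2}}+\|(1-B)v-S\gamma v\|_{L^2\H^\sigma}\lesssim K_v .
\end{equation}
The bounds for the first and third terms hold in every dimension $n\ge2$.

\subsection{The homogeneous estimates}\label{ss_hom}

First let $\psi$ have compact $H$-spectral support in $(0,\infty)$. Such data are dense in $L^2$. Put
$$
\psi_j=\varphi(2^{-j}H)\psi,\qquad u_j=e^{-itH}\psi_j,\qquad g_j=\gamma u_j,\qquad B_j=\beta(2^{-j}H_0).
$$
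Rescaling \eqref{unit}, we can write $u_j=B_ju_j+w_j+S_jg_j$, where
\begin{equation}\label{dy}
\|g_j\|_{L^2_t}+\|w_j\|_{L^2\dH^\sigma}+\||D|^{\nu(p,q)}B_ju_j\|_{L^pL^{q,2}}\lesssim\|\psi_j\|.
\end{equation}
The functions $g_j$ and $w_j$ have time spectrum in $[2^{j-1},2^{j+1}]$. By Plancherel's theorem,
$$
\T\psi:=\gamma e^{-itH}\psi=\sum_jg_j
$$
extends to a bounded map $L^2\to L^2(\R;\N)$, and $\|\sum_jw_j\|_{L^2\dH^\sigma}\lesssim\|\psi\|$. The kernel of $\T$ is invariant under $e^{-itH}$, dilations and complex conjugation. Hence $P$ commutes with all of them.

Now let $(2,q)$ be admissible and $\nu=\nu(2,q)$. For $g\in L^2(\R;\N)$ put
$$
g_{\le k}=\Phi(2^{-k}\E)g,\qquad \Sigma g(t)=\sum_{k\in\mathbb Z}|D|^\nu\Delta_k\Omega\,g_{\le k}(t).
$$
If $g=\T\psi$, then $g_{\le k}=\sum_{j\le k}g_j$, and so $\Sigma g=|D|^\nu\sum_jS_jg_j$. Therefore \eqref{dy} and \eqref{LP} give
\begin{equation}\label{decomp}
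\||D|^\nu e^{-itH}\psi-\Sigma\T\psi\|_{L^2L^{q,2}}\lesssim\|\psi\|.
\end{equation}

We claim that $\Sigma:L^2(\R;\N)\to L^2L^{q,\infty}$ is bounded. For $\phi\in\N$, the functions $h_k=|D|^\nu\Delta_k\Omega\phi$ satisfy $h_k(x)=\lambda_k^{n/q}h_0(\lambda_kx)$ with $h_0\in L^2\cap L^\infty$. Hence
$$
\sum_{\lambda_k\le\lambda}\|h_k\|_{L^\infty}\lesssim\lambda^{n/q},\qquad\sum_{\lambda_k>\lambda}\|h_k\|\lesssim\lambda^{n/q-n/2}.
$$
By Chebyshev's inequality, the set $\{\sum_k|h_k|>C\lambda^{n/q}\}$ has measure $O(\lambda^{-n})$. Thus $\sum_k|h_k|\in L^{q,\infty}$. Next, $\sup_k\|g_{\le k}(t)\|\lesssim g^*(t)$, where $g^*$ is the Hardy--Littlewood maximal function of $\|g(\cdot)\|$. Expanding in a basis of $\N$, we get $\|\Sigma g(t)\|_{L^{q,\infty}}\lesssim g^*(t)$. The claim follows from the maximal theorem.

By density, \eqref{decomp} holds for all $\psi\in L^2$. This proves \eqref{weak} and \eqref{strong}.

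\begin{lemma}\label{hardy}
If $u\in D(H^{1/2})\cap\ker P$, then $\|u\|_{\dH^\sigma}\lesssim\|H^{1/2}u\|$.
\end{lemma}

\begin{proof}
Let $u_j=\varphi(2^{-j}H)u$. The continuous function $t\mapsto\gamma e^{-itH}u_j$ vanishes almost everywhere, so $\gamma u_j=0$. By \eqref{tr1} and scaling, $\|u_j\|_{\dH^{\sigma\pm\ep}}\lesssim\lambda_j^{\pm\ep}\|H^{1/2}u_j\|$. Hence
$$
\|\Delta_ku_j\|_{\dH^\sigma}\lesssim\lambda_{|k-j|}^{-\ep}\|H^{1/2}u_j\|,
$$
and Schur's test applies.
\end{proof}

We can now identify $P$. If $\N=\{0\}$, then $P=0$. Conversely, if $P=0$, then Lemma \ref{hardy} and \eqref{form} give $M(0)\gtrsim1$, so $\N=\{0\}$.

Let $a=-C_{\sigma,n}$. The numbers $J_{\sigma,\ell}(0)$ increase strictly with $\ell$, starting from $C_{\sigma,n}$. So $\N$ consists of the constants, and $\T$ vanishes on $(L^2_{\rm rad})^\perp$. The space $X=\ker P\cap L^2_{\rm rad}$ is closed and dilation invariant. Hence it consists of the radial $u$ for which $\M_0u$ vanishes on a certain measurable set. Suppose $X\ne\{0\}$. Then $X$ contains a nonzero $u\in D(H)$. As $|x|^{-\ep}u\in L^2$, the function $\M_0u$ is a boundary value of a Hardy-class function in a strip, so it is nonzero almost everywhere. Thus $X=L^2_{\rm rad}$ and $P=0$, a contradiction. Therefore $\operatorname{Ran}P=L^2_{\rm rad}$.

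\subsection{The inhomogeneous estimate}

By Sobolev's inequality we may take $q=q_*$. By truncation in time and time reversal, it suffices to bound $u=\RR F$ for $F=P^\perp F\in L^1L^2$. From \eqref{strong} and Minkowski's inequality we know that $|D|^\nu u\in L^2L^{q,2}$. The operators $\Phi(2^{-k}\E)-\Phi(2^k\E)$ commute with $\RR$, are uniformly bounded on the spaces in \eqref{double}, and tend strongly to the identity there. So we may assume that the time spectrum of $F$ is a compact subset of $\R\setminus\{0\}$.

For $f\in\ker P$ and $w\in D(H^{1/2})$ we have $\<f,w\>=\<f,P^\perp w\>$. Lemma \ref{hardy} therefore gives
\begin{equation}\label{dual}
|\<f,w\>|\lesssim\|f\|_{\dH^{-\sigma}}\|H^{1/2}w\|,\qquad\text{that is,}\qquad\|H^{-1/2}f\|\lesssim\|f\|_{\dH^{-\sigma}}.
\end{equation}

Suppose first that $F$ has time spectrum in $[1/2,2]$. We claim that
\begin{equation}\label{unit2}
\|Bu\|_{L^2L^{q,2}}+\|(1-B)u\|_{L^2\H^\sigma}\lesssim K:=\|\tilde BF\|_{L^2L^{q',2}}+\|F\|_{L^2\dH^{-\sigma}}.
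\end{equation}
Write $u=u'+u''$ with $u'=1_I(H)u$. Then $\hat u''(E)=(E-H)^{-1}(1-1_I(H))\hat F(E)$. The spectral theorem, \eqref{dual} and Lemma \ref{hardy} give $\|u''\|_{L^2\H^\sigma}\lesssim K$. Hence also $\|u''\|_{L^\infty L^2}\lesssim K$.

For $v$ as in \eqref{two}, split $v=Bv+\big((1-B)v-S\gamma v\big)+S\gamma v$. By \eqref{unit}, \eqref{dual} and the last claim of Lemma \ref{trace},
$$
\int|\<F(t),v(t)\>|\,dt\lesssim KK_v .
$$
By duality, the first family in \eqref{two} gives $\|u'\|_{L^\infty L^2}\lesssim K$. The second gives $\|mu\|_{L^2L^2}\lesssim K$, and so $\|mu'\|_{L^2L^2}\lesssim K$. Since $Hu'=\E u'-1_I(H)F$, \eqref{dual} then yields $\|mHu'\|_{L^2L^2}\lesssim K$.

Now $\gamma u'=0$, because $u'(t)\in1_I(H)\ker\T$. So \eqref{tr2} and the bound on $u''$ give
$$
\|mu\|_{L^2\H^{\sigma-\ep}}+\|\chi u\|_{L^2\H^\sigma}\lesssim K .
$$
Proposition \ref{ext}, with $F_1=0$ and $F_2=F$, proves \eqref{unit2}.

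In general, write $F$ as a finite sum $F_-+\sum_jF_j$, where $F_j=\varphi(2^{-j}\E)F$ and $F_-$ has negative time spectrum. For $E<0$ one has $\|H(E-H)^{-1}\|\le1$. Hence, by \eqref{dual} and Lemma \ref{hardy},
$$
\|\RR F_-\|_{L^2\dH^\sigma}\lesssim\|F\|_{L^2\dH^{-\sigma}} .
$$
Apply the rescaled form of \eqref{unit2} to each $F_j$. Sum the terms $B_j\RR F_j$ by \eqref{LP}, and the terms $(1-B_j)\RR F_j$ by orthogonality in time in $L^2\dH^\sigma$. Since $\varphi(2^{-j}\E)$ is uniformly bounded on $L^2L^{q',2}$, we obtain
$$
\||D|^\nu u\|_{L^2L^{q,2}}^2\lesssim\sum_j\|\tilde\beta(2^{-j}H_0)|D|^{-\nu}F\|_{L^2L^{q',2}}^2+\|F\|_{L^2\dH^{-\sigma}}^2 .
$$
The duals of \eqref{LP} now give \eqref{double}. This completes the proof of Theorem \ref{thm1}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
Keep the notation of Section \ref{ss_hom}. By \eqref{unit} and Bernstein's inequality in $t$ and $x$,
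$$
\|\Delta_ku_0\|_{L^pL^{q,2}}\lesssim\lambda_k^{n(1/2-1/q)}\min(1,\lambda_k^{-\sigma})\|\psi_0\| .
$$
Since $0<2\sigma/p+\kappa<\sigma$, scaling gives some $c>0$ with
$$
\||D|^{\nu(p,q)+\kappa}\Delta_ku_j\|_{L^pL^{q,2}}\lesssim2^{-c|k-j|}\lambda_j^\kappa\|\psi_j\| .
$$
By \eqref{LP}, Minkowski's inequality and Schur's test, the left side of \eqref{nonend} is bounded by $C\|H^{\kappa/(2\sigma)}\psi\|$. This is $O(\||D|^\kappa\psi\|)$, because $H\le CH_0$ and the power $\kappa/\sigma\le1$ is operator monotone. The inhomogeneous estimates follow from \eqref{nonend}, \eqref{weak}, duality and the Christ--Kiselev lemma \cite{CK}, since $\tilde p'<2\le p$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s4}

\subsection{The singularity at the origin}

The function $g=\T\psi$ is nonzero and has time spectrum in $[0,\infty)$. It is therefore of Hardy class, and $g(t)\ne0$ for almost every $t$. For almost every $t$ we also have $g^*(t)<\infty$ and $g_{\le k}(t)\to g(t)$ as $k\to\infty$. Moreover $|D|^\nu e^{-itH}\psi-\Sigma g(t)\in L^{q,2}$ for almost every $t$, by \eqref{decomp}. Fix such a $t$. Then
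$$
\Delta_k\Sigma g(t)=|D|^\nu\Delta_k\Omega g(t)+\sum_{|l-k|\le1}|D|^\nu\Delta_k\Delta_l\Omega\big(g_{\le l}(t)-g(t)\big).
$$
The $L^{q,\infty}$ norm of the first term is independent of $k$ by scaling. It is positive, since $\Omega g(t)$ is not a polynomial. The sum tends to $0$ in $L^{q,\infty}$ as $k\to\infty$.

On the other hand, if $f\in L^{q,r}$ with $r<\infty$, then $\|\Delta_kf\|_{L^{q,\infty}}\to0$, by density of Schwartz functions. Hence $|D|^\nu e^{-itH}\psi\notin L^{q,r}$. This proves (1).

\subsection{A rough long-range potential}

We use a quasimode guided along the $x_1$-axis, in the spirit of \cite{GVV}. Write $x=(x_1,x')$, so that $V=|x'|^\alpha|x|^{-2\sigma-\alpha}$. Let $\lambda$ be the lowest eigenvalue of $H'=\sigma|D'|^2+|y'|^\alpha$ on $\R^{n-1}$, and put $H_\infty=\sigma(2\sigma-1)D_1^2+H'$.

For large $l$, define $R$ by $R^{2\sigma+\alpha}=l^{2+\alpha}$. Since $\alpha<2-4\sigma$, we have $R/l^2\to\infty$. For $f\in C_0^\infty(\R^n)$ put
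$$
u_l(t,x)=e^{i(x_1-t-\lambda t/l^2)}\,l^{-n/2}f\big((x-(R+2\sigma t)e_1)/l\big).
$$
Fix $T\ge1$. Taylor expansion of $|\xi|^{2\sigma}$ at $e_1$ shows that, as $l\to\infty$,
$$
l^2\|(\E-H)u_l(t)\|\to\|(H_\infty-\lambda)f\|\qquad\text{uniformly for }0\le t\le Tl^2 .
$$
With $\nu=\nu(p,q)$, we also have $|e_1+D/l|^\nu f\to f$ in $L^q$. This follows from the Hausdorff--Young inequality, because $|\nu|q'<n$.

Suppose that the estimate in (2) holds. Apply Duhamel's formula on $[0,Tl^2]$, use $2/p=n(1/2-1/q)$, and let $l\to\infty$. We get
$$
T^{1/p}\|f\|_{L^{q,\infty}}\lesssim\|f\|+T\|(H_\infty-\lambda)f\|.
$$
Take $f=f_1(y_1/\sqrt T)f_T(y')$, where $0\ne f_1\in C_0^\infty(\R)$ is fixed, and $f_T\in C_0^\infty(\R^{n-1})$ is within $1/T$ of the ground state of $H'$ in graph norm. Then $T^{1/p+1/(2q)}\lesssim T^{1/4}$ for large $T$. This means $n(1/2-1/q)\le1/2-1/q$, which is false for $n\ge2$.\qed

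\appendix
\section{An estimate away from the origin}\label{app}

We prove Proposition \ref{ext}. By Bernstein's inequality we may assume that $(p,q)$ is sharp. Put $\mu=2s-1\in(0,1/2]$ and $\omega(\xi)=|\xi|^{2\sigma}$. A large number $R$ will be fixed in the course of the proof. The constants in all symbol estimates are independent of $R$.

\medskip\noindent{\it Step 1. Removing the origin.}
Let $\chi_0\in C_0^\infty(\{|x|<2\})$ equal $1$ on the unit ball, and put $\chi=\chi_0(\cdot/4R)$. Let $W=(1-\chi_0(\cdot/R))V$ if $\sigma\le1/2$, and $W=0$ otherwise. Then
$$
|\partial^\alpha W(x)|\le C_\alpha(R+|x|)^{-\mu-|\alpha|}.
$$
The function $z=(1-\chi)u$ solves
\begin{gather*}
(\E-H_0-W)z=F_0+F_2,\\
F_0=(1-\chi)F_1-\chi F_2+[H_0,\chi]u+(V-W)z .
\end{gather*}
The last term of $F_0$ vanishes if $\sigma\le1/2$, and is bounded by $Cm^2|u|$ otherwise. So \eqref{comm} gives $\|m^{-1}F_0\|_{L^2\H^{-\sigma}}\lesssim N$. As $\|\chi u\|_{L^2L^2}\lesssim N$, it suffices to prove
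\begin{equation}\label{goal}
\|(1-B)z\|_{L^2\H^\sigma}+\|Bz\|_{L^pL^{q,2}}\lesssim N .
\end{equation}

We shall use operators $C$ whose kernels decay rapidly away from the diagonal, either in $x$ at fixed $t$ or jointly in $(t,x)$. They are bounded on the mixed Lorentz spaces and weighted $L^2$ spaces that occur below. Since $|W(x)-W(y)|\lesssim\<x\>^{-2s}\<x-y\>^3$, they also satisfy
\begin{equation}\label{cw}
\|m^{-1}[C,W]z\|_{L^2L^2}\lesssim\|mz\|_{L^2L^2}\lesssim N .
\end{equation}

Let $\tilde\omega=\omega1_{\{\omega\notin(1/8,8)\}}$. Then
$$
(\E-\tilde\omega(D)-W)(1-B)z=(1-B)(F_0+F_2)+[W,B]z .
$$
For large $R$ and $E$ near $I$, the operator $E-\tilde\omega(D)-W$ is invertible from $\H^\sigma$ to $\H^{-\sigma}$ and from $L^2$ to $\H^{-2\sigma}$. The inverse is bounded and smooth in $E$. The Fourier transform in $t$ now gives the first half of \eqref{goal}.

For the second half we use a finite partition of unity and a rotation. It suffices to estimate $v=\zeta(D)z$, where $\zeta\in C_0^\infty$ is supported in $\{\tilde\beta(\omega)=1\}$ and in a ball of small radius $\delta$ centred on the positive $\xi_1$-axis. The radius depends only on $n$, $\sigma$ and the cutoffs. Put
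$$
N_1=N+\big(N\|v\|_{L^2L^{q_*,2}}\big)^{1/2}\ \text{ if }F_2\ne0,\qquad N_1=N\ \text{ if }F_2=0 .
$$
This is finite by hypothesis. We shall prove
\begin{equation}\label{goal2}
\|v\|_{L^pL^{q,2}}\lesssim N_1 .
\end{equation}
When $F_2\neq0$, the case $(p,q)=(2,q_*)$ then gives $N_1\lesssim N$. So \eqref{goal} follows in both cases.

\medskip\noindent{\it Step 2. Smoothing in the direction $x_1$.}
If $\delta$ is small, there is a real function $\omega_1$ that equals $\omega$ near $\supp\zeta$, is the sum of an affine function and a $C_0^\infty$ function, and satisfies $\partial_1\omega_1\ge c>0$ everywhere. Then
$$
(\E-\omega_1(D)-W)v=\zeta(D)(F_0+F_2)+[\zeta(D),W]z .
$$
Let $w(x_1)=\<x_1/l\>^{-s}$ and $\rho(x_1)=\int_0^{x_1}w^2$. The function $\rho$ is bounded, and
$$
\frac{\rho(x_1)-\rho(y_1)}{(x_1-y_1)w(x_1)w(y_1)}=1+O(l^{-1}\<x_1-y_1\>^3).
$$
Schur's test therefore gives
$$
i[\omega_1(D),\rho]=w\big(\partial_1\omega_1(D)+O(l^{-1})\big)w\ge\tfrac c2w^2
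$$
for a large fixed $l$. Integrate $\frac d{dt}\<\rho v,v\>$ over time and use \eqref{cw}. This yields
\begin{equation}\label{flux}
\|\<x_1\>^{-s}v\|_{L^2L^2}\lesssim N_1 .
\end{equation}

\medskip\noindent{\it Step 3. An evolution equation in $x_1$.}
Write $\eta=(E,\xi')\in\R^n$ and $U=(1/5,5)\times\{|\xi'|<4\delta\}$. For $\eta$ near $\overline U$ put
$$
b(x,\eta)=\big((E-W(x))^{1/\sigma}-|\xi'|^2\big)^{1/2}.
$$
This is smooth and positive if $\delta$ is small and $R$ is large. Extend $b$ to all $\eta$ by multiplying by a real compactly supported cutoff. Let $b_0(\eta)$ be the same function with $W=0$.

Choose $\zeta_0\in C_0^\infty(1/5,5)$ equal to $1$ near $I$. On $U$ we have $E-W=\omega(b,\xi')$, and $\partial_1\omega>0$ for $\xi_1>0$. Hence the symbol
$$
e(x,E,\xi)=\zeta_0(E)\zeta(\xi)\frac{\xi_1-b(x,\eta)}{E-\omega(\xi)-W(x)}
$$
is smooth, with bounded derivatives and compact support in $(E,\xi)$. Let $\mathbf e=e(x,\E,D)$ and $\mathbf b=b(x,\E,D')$, in the left quantization. Then $\mathbf e(\E-H_0)z-W\mathbf ez=(D_1-\mathbf b)v$ exactly. Therefore
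\begin{equation}\label{x1}
(D_1-\mathbf b)v=G_1+G_2,\qquad G_1=\mathbf eF_0+[\mathbf e,W]z,\qquad G_2=\mathbf eF_2 .
\end{equation}
By \eqref{cw}, the identity $\mathbf e=\mathbf e\tilde B$ and $s>1/2$,
\begin{equation}\label{G}
\|G_1\|_{L^1_{x_1}L^2_{t,x'}}+\|G_2\|_{L^2L^2}+\|G_2\|_{L^2L^{q_*',2}}\lesssim N .
\end{equation}
From now on we work in $x_1\ge0$. The other half-space is treated in the same way.

\medskip\noindent{\it Step 4. The phase.}
Write $h\in S^{-k}$ if $|\partial_{x'}^\alpha\partial_\eta^{\alpha'}h|\le C_{\alpha\alpha'}(R+x_1)^{-k-|\alpha|}$ for $x_1\ge0$ and $\eta\in U$. We construct a real function $\Psi=x_1b_0(\eta)+x'\cdot\xi'+\Xi(x,\eta)$ with
\begin{equation}\label{eik}
\nabla_x\Xi\in S^{-\mu},\qquad\partial_1\Psi-b(x,E,\nabla'\Psi)\in S^{-1-\mu}.
\end{equation}
Let $c=\nabla_{\xi'}b_0(\eta)$. For $h\in S^{-k}$ with $k>0$, put
\begin{multline*}
\mathcal Kh=\int_0^{x_1}h(y,-yc,\eta)\,dy\\
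-\int_{x_1}^\infty\big[h(y,x'-(y-x_1)c,\eta)-h(y,-yc,\eta)\big]dy .
\end{multline*}
Then $(\partial_1-c\cdot\nabla')\mathcal Kh=h$ and
$$
\nabla'\mathcal Kh=-\int_{x_1}^\infty(\nabla'h)(y,x'-(y-x_1)c,\eta)\,dy .
$$
Each $\eta$-derivative that falls on $c$ produces one factor $y-x_1$ and one $x'$-derivative. Hence $\nabla_x\mathcal Kh\in S^{-k}$.

Put $\mathcal F(Y)=b(x,E,\xi'+Y)-b_0(\eta)-c\cdot Y$. Then $\mathcal F(0)\in S^{-\mu}$. If $Y,\tilde Y\in S^{-\mu}$ and $Y-\tilde Y\in S^{-k}$, then $\mathcal F(Y)-\mathcal F(\tilde Y)\in S^{-k-\mu}$, because $(\nabla_Y\mathcal F)(Y)\in S^{-\mu}$. Define $\Xi_0=0$ and $\Xi_{j+1}=\mathcal K\mathcal F(\nabla'\Xi_j)$. By induction, $\nabla_x(\Xi_j-\Xi_{j-1})\in S^{-j\mu}$. For $\Xi=\Xi_j$, the second expression in \eqref{eik} equals
$$
\mathcal F(\nabla'\Xi_{j-1})-\mathcal F(\nabla'\Xi_j)\in S^{-(j+1)\mu}.
$$
It remains to take $j\ge1/\mu$.

\medskip\noindent{\it Step 5. Estimates for the parametrix.}
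Let $h\in S^0$ have $\eta$-support in a fixed compact subset of $U$. For $f\in L^2(\R^n_\eta)$ put
$$
T_hf(t,x)=1_{\{x_1\ge0\}}\int e^{-itE+i\Psi(x,\eta)}h(x,\eta)f(\eta)\,d\eta .
$$
We write $T_h(x_1)$ for the resulting operator at fixed $x_1$.

In the kernel $K(t,x;t',y)$ of $T_hT_{\tilde h}^*$, change variables from $\eta$ to $\xi=(b_0(\eta),\xi')$, so that $E=\omega(\xi)$. Since the half-space is convex, \eqref{eik} shows that the phase becomes
$$
(x-y)\cdot\big(\xi+r(x,y,\xi)\big)-(t-t')\omega(\xi),\qquad\partial_\xi^\alpha r=O(R^{-\mu}).
$$
On the support of the amplitude, $\partial_1\omega\gtrsim1$. Put $\varrho=|t-t'|+|x-y|$. For large $R$, the $\xi$-gradient of the phase has size $\gtrsim\varrho$, unless
\begin{equation}\label{cone}
|t-t'|\sim\varrho\quad\text{and}\quad(x_1-y_1)/(t-t')\gtrsim1 .
\end{equation}
So $K=O(\<\varrho\>^{-\infty})$ outside the region \eqref{cone}.

In the region \eqref{cone}, the Hessian of the phase divided by $t-t'$ is $-\nabla^2\omega+O(R^{-\mu})$. The matrix $\nabla^2\omega$ is nondegenerate if $\sigma\ne1/2$. If $\sigma=1/2$, its $\xi'$-block is nondegenerate. Stationary phase thus gives $|K|\lesssim\<t-t'\>^{-d/2}$. We now fix $R$, large enough also for Step 6, and draw three conclusions.

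(a) Take $x_1=y_1$ and apply Schur's test. Then $T_h(x_1):L^2_\eta\to L^2_{t,x'}$ has norm $O(\<x_1\>^{-k})$ whenever the $\eta$-derivatives of $h$ obey this bound.

(b) Take $t=t'$. Then $T_h(t):L^2_\eta\to L^2_x$ is uniformly bounded. By the Keel--Tao theorem \cite[Theorem 10.1]{KT}, this bound and the $L^1\to L^\infty$ decay $|t-t'|^{-d/2}$ imply that $T_h:L^2\to L^pL^{q,2}$ is bounded. If $d\ge3$, the theorem also shows that the kernel $1_{\{t'<t\}}K$ defines a bounded map $L^2L^{q_*',2}\to L^pL^{q,2}$. The case $h\ne\tilde h$ follows by polarization.

(c) The same bound holds for the kernel $1_{\{y_1<x_1\}}K$. Indeed, the two truncations agree in the region \eqref{cone}, so their difference is $O(\<\varrho\>^{-\infty})$.

\medskip\noindent{\it Step 6. Two composition formulas.}
Choose $\zeta_1\in C_0^\infty(U)$ equal to $1$ near $I\times\{|\xi'|\le\delta\}$, and a real $h_1\in C_0^\infty(U)$ equal to $1$ near $\supp\zeta_1$. Put
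$$
h_2=(2\pi)^{-n}\zeta_1(E,\nabla'\Psi)\det(\partial_{\xi'}\nabla'\Psi),\qquad T_j=T_{h_j}.
$$
For large $R$, the map $\xi'\mapsto\nabla'\Psi$ is a diffeomorphism close to the identity, and $h_1=1$ on the support of $h_2$. We claim that, in operator norm at fixed $x_1$,
\begin{align}
T_2(x_1)T_1(x_1)^*-\zeta_1(\E,D')&=O(\<x_1\>^{-2s}),\label{c1}\\
(D_1T_1)(x_1)-\mathbf b^*T_1(x_1)&=O(\<x_1\>^{-2s}).\label{c2}
\end{align}
Let
$$
\Theta=\Psi(x_1,x',\eta)-\Psi(x_1,y',\eta)-(x'-y')\cdot\nabla'\Psi(x,\eta).
$$
By \eqref{eik} and $1+\mu=2s$, the function $\Theta$ and all its $\eta$-derivatives are $O(|x'-y'|^2\<x_1\>^{-2s})$. They are also $O(R^{-\mu}|x'-y'|)$.

The kernel of $T_2(x_1)T_1(x_1)^*$ is
$$
\int e^{-i(t-t')E+i(x'-y')\cdot\nabla'\Psi(x,\eta)}e^{i\Theta}h_2(x,\eta)\,d\eta .
$$
If $e^{i\Theta}$ is replaced by $1$, a change of variables gives exactly the kernel of $\zeta_1(\E,D')$. For the difference, write $e^{i\Theta}-1=i\Theta\int_0^1e^{i\vartheta\Theta}d\vartheta$ and integrate by parts in $\eta$. The result is $O(\<x_1\>^{-2s}\<|t-t'|+|x'-y'|\>^{-\infty})$. This proves \eqref{c1}.

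For \eqref{c2}, let $k(x,E;w)=(2\pi)^{1-n}\int e^{iw\cdot\xi'}b(x,E,\xi')\,d\xi'$. Then $\mathbf b^*T_1=T_h$ with
$$
h=h_1(\eta)\int k(x_1,x'-w,E;w)\,e^{-iw\cdot\nabla'\Psi(x,\eta)}e^{-i\Theta}\,dw,
$$
where $\Theta$ is evaluated at $y'=x'-w$. The function $k$ decays rapidly in $w$, and $\nabla_{x'}k$ carries an additional factor $\<x_1\>^{-2s}$. Replace $k(x_1,x'-w,E;w)$ by $k(x,E;w)$, and $e^{-i\Theta}$ by $1$. This gives
$$
h=h_1\,b(x,E,\nabla'\Psi)+O(\<x_1\>^{-2s}),
$$
together with all $\eta$-derivatives. The operator $D_1T_1$ has amplitude $h_1\partial_1\Psi$. So \eqref{eik} and (a) prove \eqref{c2}.

\medskip\noindent{\it Step 7. Conclusion.}
Put $f(x_1)=T_1(x_1)^*v(x_1)\in L^2_\eta$. By \eqref{x1} and \eqref{flux}, $f$ is locally absolutely continuous, and
$$
D_1f=T_1^*G_2+g,\qquad g=T_1^*G_1-(D_1T_1-\mathbf b^*T_1)^*v .
$$
By \eqref{G}, \eqref{c2}, \eqref{flux} and the Cauchy--Schwarz inequality,
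$$
\int_0^\infty\|g(y)\|\,dy\lesssim N+\int_0^\infty\<y\>^{-2s}\|v(y)\|_{L^2_{t,x'}}dy\lesssim N_1 .
$$
Also $\int_0^1(\|f\|+\|T_1^*G_2\|)\,dy\lesssim N_1$, by (a), \eqref{flux} and \eqref{G}. Hence $\|f(0)\|\lesssim N_1$. Now
\begin{multline*}
T_2(x_1)f(x_1)=T_2(x_1)f(0)+i\int_0^\infty1_{\{x_1>y\}}T_2(x_1)g(y)\,dy\\
+i\int_0^{x_1}T_2(x_1)T_1(y)^*G_2(y)\,dy .
\end{multline*}
The first two terms are $O(N_1)$ in $L^pL^{q,2}$, by (b) and Minkowski's inequality. So is the third, by (c) and \eqref{G}.

Since $v=\zeta_1(\E,D')v$, the estimates \eqref{c1} and \eqref{flux} show that $v-T_2(x_1)f(x_1)$ is $O(N_1)$ in $L^2(\R_t\times\{x_1>0\})$. Adding the two half-spaces, we have written $v=v_1+v_2$ with
$$
\|v_1\|_{L^pL^{q,2}}+\|v_2\|_{L^2L^2}\lesssim N_1 .
$$
Finally, apply $\zeta_0(\E)\tilde B$. This operator fixes $v$, is bounded on $L^pL^{q,2}$, and maps $L^2L^2$ into $L^pL^{q,2}$. We obtain \eqref{goal2}, and Proposition \ref{ext} is proved.\qed

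\end{document}
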